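\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,left=1.65cm,right=1.65cm,top=1.65cm,bottom=1.65cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\renewcommand{\qedsymbol}{$\bullet$}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Degree-constrained Matroidal Augmentation\\ for Crossing Supermodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'erczi and Frank determined when a bipartite graph has a simple degree-specified augmentation that covers an intersecting supermodular function with respect to a matroid. We strengthen their theorem in two ways at once. First, lower and upper bounds may be imposed on all degrees and on the number of new edges. Second, the supermodular inequality is needed only for intersecting sets whose union misses at least $k$ elements, provided that the degrees on the side of the matroid are required to be at least $k+1$. This threshold is sharp: for every $k\geq 1$, allowing degree $k$ makes the problem {\bf NP}-complete. The proof rests on a common generalization of theorems of Ore and of Frank and Jord\'an. As consequences, we solve the degree-constrained matroidal term rank augmentation problem and answer a question of B\'erczi and Frank on simple degree-constrained $k$-node-connected digraphs.
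\end{abstract}

\section{Introduction}

Ryser's max term rank theorem \cite{Ryser} tells how large the matching number of a simple bipartite graph (bigraph) with given degrees can be. B\'erczi and Frank \cite{BF1} placed it in a general framework, in which a simple bigraph $(S,T;E)$ has to provide at least $p_T(Y)$ neighbours for each $Y\subseteq T$, where $p_T$ is positively intersecting supermodular. In \cite{BF2} they added two features: some edges are present from the start, and the neighbours are counted by the rank function of a matroid on $S$ (Theorem \ref{thm:BF} below). Gao and Yang \cite{GY} studied related augmentation problems in connection with packing branchings.

Theorem \ref{thm:BF} has two restrictions. The first is that the degrees must be specified exactly. Lower and upper bounds were treated in \cite{BF1}, but without initial edges and without a general matroid. A common generalization was announced in \cite{BF2}, and we know of no published proof. The second restriction is that every intersecting pair must satisfy the supermodular inequality. This excludes a basic companion of Hall's condition, namely that each non-empty \emph{proper} subset $Y$ of $T$ has more than $|Y|$ neighbours, which describes fully indecomposable matrices and strongly connected digraphs. Degree-specified connectivity problems were solved separately in \cite{BF3}. The introduction of that paper poses the problem of characterizing the existence of simple $k$-node-connected digraphs under lower and upper degree bounds, and notes that it is open even for $k=1$.

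Our main result (Theorem \ref{thm:main}) deals with both restrictions. It allows bounds on the degrees and on the number of new edges, and it trades supermodularity for degree. If the nodes in $S$ are required to have degree at least $k+1$ in the augmented bigraph, then nothing is assumed about pairs whose union misses fewer than $k$ nodes of $T$. For crossing supermodular functions, that is, for $k=1$, it turns out that Theorem \ref{thm:BF} holds with its original condition, as long as no initially isolated node of $S$ is to receive exactly one edge. It is natural to hope that the assumption on the degrees can be removed. We show that it cannot: for each $k\geq1$, the problem is {\bf NP}-complete once degree $k$ is permitted, even for the free matroid and with no initial edges (Theorem \ref{thm:npc}).

The proofs in \cite{BF1,BF2,BF3} encode the specified degrees and the simplicity in one supermodular function and then apply the arc-covering theorem of Frank and Jord\'an \cite{FJ}. We extend the arc-covering theorem itself. Its version for simple coverings is {\bf NP}-complete in general \cite{BF1}. Theorem \ref{thm:host} shows, however, that degree-constrained coverings can be characterized inside any host bigraph that includes all the minimal coverings. The method also gives polynomial algorithms. These use the ellipsoid method, and we do not offer combinatorial ones.

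\subsection{Notions and notation}

Our notation follows \cite{BF2}. The sets $S$ and $T$ are finite, non-empty and disjoint, $V:=S\cup T$, and $E^*:=S\times T$. Set-functions are integer-valued and vanish on the empty set, unless they are obtained from a real function $x$ by $\wt x(Z):=\sum[x(z):z\in Z]$. We write $a^+:=\max\{a,0\}$, and $\chi_Z$ is the characteristic function of $Z$. For a bigraph $G=(S,T;E)$, the set of neighbours of $Y\subseteq T$ is $\Gamma_G(Y)$, and $d_G(X,Y)$ counts the edges between $X\subseteq S$ and $Y$. We identify a bigraph with its vector of edge-multiplicities. For any $x:E^*\to{\bf R}$, let $d_x(v)$ be the sum of $x$ over the edges at $v$.

Let $k\geq0$. A set-function $p_T$ on $T$ is {\bf positively $k$-crossing supermodular} if
\begin{equation}
p_T(Y)+p_T(Y')\leq p_T(Y\cap Y')+p_T(Y\cup Y') \label{eq:super}
\end{equation}
whenever $p_T(Y)>0$, $p_T(Y')>0$, $Y\cap Y'\neq\emptyset$ and $|T-(Y\cup Y')|\geq k$. The cases $k=0$ and $k=1$ are the {\bf positively intersecting} and the {\bf positively crossing supermodular} functions.

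Except in Section \ref{sec:host}, $H_0=(S,T;F_0)$ is a simple initial bigraph, $G_0=(S,T;E_0)$ with $E_0:=E^*-F_0$ is its {\bf bipartite complement}, and $M_S=(S,r_S)$ is a matroid. We call $G=(S,T;E)$ a {\bf covering augmentation} for $p_T$ if $G^+:=G+H_0$ is simple and {\bf $M_S$-covers} $p_T$, that is, $r_S(\Gamma_{G^+}(Y))\geq p_T(Y)$ for all $Y\subseteq T$. A {\bf degree-specification} is a function $m:V\to{\bf Z}_+$ with $\wt m(S)=\wt m(T)=:\gamma$, and $G$ {\bf fits} $m$ if $d_G=m$.

\begin{theorem}[B\'erczi and Frank \cite{BF2}]\label{thm:BF}
A positively intersecting supermodular function $p_T$ has a covering augmentation fitting $m$ if and only if
\begin{equation}
\wt m(X)+\wt m(Y)-d_{G_0}(X,Y)+\sum_{i=1}^q\bigl[p_T(T_i)-r_S(X\cup\Gamma_{H_0}(T_i))\bigr]\leq\gamma \label{eq:BF}
\end{equation}
for all $X\subseteq S$, $Y\subseteq T$ and all (possibly empty) subpartitions $\{T_1,\dots,T_q\}$ of $T-Y$.
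\end{theorem}

In place of $m$ we shall have functions $f,g:V\to{\bf Z}_+$ with $f\leq g$ and integers $0\leq\alpha\leq\beta$. A bigraph or a real vector $x$ on $E^*$ {\bf meets the bounds} if $f\leq d_x\leq g$ and $\alpha\leq\wt x(E^*)\leq\beta$. The bounds enter our conditions through the function
\begin{equation}
\mu(X,Y):=\max\bigl\{\wt f(X)-\wt g(T-Y),\ \ \wt f(Y)-\wt g(S-X),\ \ \alpha-\wt g(S-X)-\wt g(T-Y),\ \ \wt f(X)+\wt f(Y)-\beta\bigr\}, \label{eq:mu}
\end{equation}
where $X\subseteq S$ and $Y\subseteq T$. If $f=g=m$ and $\alpha=\beta=\gamma$, then all four terms are $\wt m(X)+\wt m(Y)-\gamma$. Substituting $d_x$ for $f,g$ and $\wt x(E^*)$ for $\alpha,\beta$ turns each term into the right-hand side below, and so
\begin{equation}
\mu(X,Y)\leq \wt x(X\times Y)-\wt x((S-X)\times(T-Y))\quad\text{if $x$ meets the bounds.} \label{eq:mux}
\end{equation}
Also, term by term,
\begin{equation}
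\text{adding a new node $v$ to $X$ or to $Y$ increases $\mu(X,Y)$ by at least $f(v)$.} \label{eq:mugrow}
\end{equation}

For a set-function $b$ on $V$ with $b(V)=0$, let ${\bf B}(b):=\{z\in{\bf R}^V:\wt z\leq b,\ \wt z(V)=0\}$. When $b$ is submodular, this is a {\bf base-polyhedron}. We need the following standard facts, see \cite{Frank-book,Fujishige}.

\begin{theorem}\label{thm:box}
Let $b$ be an integer-valued submodular function with $b(\emptyset)=b(V)=0$, and let $l\leq h$ be integer vectors on $V$. The set $\{z\in{\bf B}(b):l\leq z\leq h\}$ is non-empty if and only if $\wt l(U)\leq b(U)$ and $-\wt h(V-U)\leq b(U)$ for all $U\subseteq V$. In that case it is the integral base-polyhedron of the submodular function
$$b'(W):=\min\{b(U)+\wt h(W-U)-\wt l(U-W):U\subseteq V\},$$
and the values of $\wt z(W)$ on its integer points are exactly the integers from $-b'(V-W)$ to $b'(W)$.
\end{theorem}

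\section{Matroidal covering beyond intersecting supermodularity}

\subsection{Degree-constrained matroidal augmentation}

Call a set $Z\subseteq T$ {\bf heavy} if
$$f(s)+d_{H_0}(s)\geq |T-Z|+2\quad\text{for every } s\in S-\Gamma_{H_0}(Z).$$
Thus every node of $S$ either has an initial edge to $Z$, or is forced by its lower bound and by simplicity to send two new edges to $Z$. We say that $p_T$ is {\bf admissible} if \eqref{eq:super} holds for any two intersecting sets of positive value whose union is not heavy. In particular, $p_T$ is admissible in each of the following cases.
\begin{enumerate}
\item[(a)] $p_T$ is positively intersecting supermodular.
\item[(b)] $p_T$ is positively crossing supermodular, and $f(s)\geq2$ for every $s\in S$ that is isolated in $H_0$.
\item[(c)] $p_T$ is positively $k$-crossing supermodular, and $f(s)+d_{H_0}(s)\geq k+1$ for every $s\in S$.
\end{enumerate}

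For $X\subseteq S$ and $Y\subseteq T$, an {\bf $(X,Y)$-system} is a family of pairs $(X_1,T_1),\dots,(X_q,T_q)$, where $q\geq0$, such that
$$\emptyset\neq T_i\subseteq T-Y,\qquad X\cup\Gamma_{H_0}(T_i)\subseteq X_i\subseteq S,$$
and $T_i\cap T_j=\emptyset$ or $X_i\cup X_j=S$ whenever $i\neq j$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $H_0$ be a simple bigraph, $M_S$ a matroid on $S$, and $f\leq g$, $\alpha\leq\beta$ bounds. For an admissible set-function $p_T$, the following are equivalent.

\smallskip\noindent{\bf (A)} There is a bigraph $G$ meeting the bounds such that $G+H_0$ is simple and $M_S$-covers $p_T$.

\smallskip\noindent{\bf (B)} There is a vector $x:E^*\to[0,1]$ that is zero on $F_0$, meets the bounds, and satisfies
\begin{equation}
\wt x((S-X')\times B)\geq p_T(B)-r_S(X')\quad\text{whenever $\emptyset\neq B\subseteq T$ and $\Gamma_{H_0}(B)\subseteq X'\subseteq S$.} \label{eq:frac}
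\end{equation}

\noindent{\bf (C)} For all $X\subseteq S$, $Y\subseteq T$ and all $(X,Y)$-systems,
\begin{equation}
\mu(X,Y)+\sum_{i=1}^q\bigl[p_T(T_i)-r_S(X_i)\bigr]\leq d_{G_0}(X,Y). \label{eq:main}
\end{equation}
\end{theorem}

The proof is given in Section \ref{sec:proof}, after the covering theorem on which it is based.

\subsection{Supermodular covering inside a host bigraph}\label{sec:host}

In this subsection $G_0$ is an arbitrary bigraph on $(S,T)$, in which $e\in E^*$ has multiplicity $u(e)\in{\bf Z}_+$.

A {\bf rectangle} is a set $R=A\times B$ with $\emptyset\neq A\subseteq S$ and $\emptyset\neq B\subseteq T$. For $R'=A'\times B'$, write $R\preceq R'$ if $A\supseteq A'$ and $B\subseteq B'$. Two rectangles {\bf cross} if they intersect and are incomparable in this partial order. For intersecting $R$ and $R'$ let
$$R\wedge R':=(A\cup A')\times(B\cap B'),\qquad R\vee R':=(A\cap A')\times(B\cup B').$$
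Then
\begin{equation}
\chi_{R\wedge R'}+\chi_{R\vee R'}\leq\chi_R+\chi_{R'}. \label{eq:chi}
\end{equation}

Let $p$ be a non-negative integer-valued function on the rectangles, and let $p(\emptyset):=0$. A bigraph or a vector $x\geq 0$ {\bf covers} $p$ if $\wt x(R)\geq p(R)$ for every rectangle $R$. For $F\subseteq E^*$, let $\nu(F)$ be the largest total $p$-value of pairwise disjoint rectangles included in $F$. We call $p$ {\bf uncrossable} if
\begin{equation}
p(R)+p(R')\leq\max\{p(R\wedge R')+p(R\vee R'),\ \nu(R\cup R')\} \label{eq:uncross}
\end{equation}
for all crossing $R,R'$ of positive value. The functions considered by Frank and Jord\'an \cite{FJ} are those for which the first term of the maximum suffices. Finally, $G_0$ is {\bf ample} for $p$ if
\begin{equation}
p(R)\leq u(e)+\nu(R-e)\quad\text{for every rectangle $R$ and every $e\in R$.} \label{eq:ample}
\end{equation}
We shall see that, for uncrossable $p$, this says precisely that every inclusionwise minimal bigraph covering $p$ is a subgraph of $G_0$.

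The {\bf signed degree vector} $\partial x$ of $x$ is $d_x$ on $S$ and $-d_x$ on $T$. Define
$$b(X\cup Z):=d_{G_0}(X,T-Z)-\nu((S-X)\times Z)\qquad(X\subseteq S,\ Z\subseteq T).$$
Note that $b(\emptyset)=b(V)=0$.

\begin{theorem}\label{thm:host}
Let $p$ be uncrossable and let $G_0$ be ample for $p$. Then $b$ is submodular, and the signed degree vectors of the subgraphs of $G_0$ covering $p$ are exactly the integer points of ${\bf B}(b)$. One of these subgraphs meets the bounds if and only if
\begin{equation}
\mu(X,Y)+\nu((S-X)\times(T-Y))\leq d_{G_0}(X,Y)\quad\text{for all $X\subseteq S$, $Y\subseteq T$.} \label{eq:host}
\end{equation}
\end{theorem}

For $p\equiv0$ and specified degrees this is Ore's theorem \cite{Ore}. For $u\equiv\max p$, an integer point with $\wt z(T)=b(T)$ gives a covering by $\nu(E^*)$ edges, which is the theorem of Frank and Jord\'an. The idea of handling bounds through a base-polyhedron of signed degree vectors comes from \cite{BF1}. Uncrossing a weighted family and cutting it into antichains is the technique of \cite{FJ}. The additional point here is that the antichains can be fitted to the level sets of a given node-weighting.

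\begin{proof}
Let $P:=\{x\in{\bf R}^{E^*}:0\leq x\leq u,\ x\text{ covers }p\}$.

\begin{claim}\label{claim:cap}
If $x\geq0$ covers $p$, then so does $x':=\min\{x,u\}$. In particular, $P\neq\emptyset$.
\end{claim}

\begin{proof}
We show $\wt{x'}(R)\geq p(R)$ by induction on $|R|$. This is clear if $x'=x$ on $R$. Otherwise $x'(e)=u(e)$ for some $e\in R$. Induction, applied to the rectangles in $R-e$, gives $\wt{x'}(R)\geq u(e)+\nu(R-e)\geq p(R)$.
\end{proof}

For $x\in P$ and $z=\partial x$ we have
\begin{equation}
\wt z(X\cup Z)=\wt x(X\times(T-Z))-\wt x((S-X)\times Z)\leq b(X\cup Z), \label{eq:cut}
\end{equation}
so $\partial P\subseteq{\bf B}(b)$. For $w:V\to{\bf Z}$ and $\lambda\in{\bf Z}$, let $W_\lambda:=\{v\in V:w(v)\geq\lambda\}$. If $\wt z(V)=0$, then $wz=\sum_\lambda\wt z(W_\lambda)$, where only finitely many terms are non-zero. Hence
\begin{equation}
wz\leq\sum_{\lambda}b(W_\lambda)\quad\text{for every }z\in{\bf B}(b). \label{eq:levels}
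\end{equation}

\begin{lemma}\label{lem:support}
$\max\{w\,\partial x:x\in P\}=\sum_\lambda b(W_\lambda)$ for every $w:V\to{\bf Z}$.
\end{lemma}

\begin{proof}
By \eqref{eq:levels}, only the direction $\geq$ needs a proof. For a non-negative weighting $y$ of the rectangles, let $c_y(e):=\sum[y(R):e\in R]$. Since $w\,\partial x=\sum_{st}(w(s)-w(t))x(st)$, linear programming duality shows that the maximum is equal to the minimum of
$$\Phi(y):=\sum_{st\in E^*}u(st)\bigl(w(s)-w(t)+c_y(st)\bigr)^+-\sum_Rp(R)y(R)$$
over $y\geq0$. Among the minimizers choose $y$ so that $\wt{c_y}(E^*)$ is minimum and, subject to this, $\sum y(A\times B)(|A|^2+|B|^2)$ is maximum. These are successive rational linear programs with finite optima, so $y$ exists and may be taken rational. Clearly $y(R)>0$ implies $p(R)>0$. In what follows, $\varepsilon>0$ is sufficiently small.

First we show that
\begin{equation}
c_y(st)\leq(w(t)-w(s))^+\quad\text{for every }st\in E^*. \label{eq:load}
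\end{equation}
If $e=st$ violates this, then both $c_y(e)$ and $w(s)-w(t)+c_y(e)$ are positive. Take $R\ni e$ with $y(R)>0$. Decrease $y(R)$ by $\varepsilon$, and increase $y$ by $\varepsilon$ on the members of a family attaining $\nu(R-e)$. Then $c_y$ increases nowhere and drops by $\varepsilon$ on $e$. The change in $\Phi$ is at most $\varepsilon(p(R)-\nu(R-e)-u(e))\leq0$, contradicting the choice of $y$.

Next we show that no two rectangles $R=A\times B$ and $R'=A'\times B'$ of positive weight cross. Suppose they do, and decrease both weights by $\varepsilon$. If $p(R)+p(R')\leq\nu(R\cup R')$, increase $y$ by $\varepsilon$ on a family attaining $\nu(R\cup R')$. Neither $c_y$ nor $\Phi$ increases, and $c_y$ drops on $R\cap R'$, a contradiction. Otherwise increase $y$ by $\varepsilon$ on $R\wedge R'$ and $R\vee R'$. By \eqref{eq:chi} and \eqref{eq:uncross}, again neither $c_y$ nor $\Phi$ increases. The sum of squares strictly increases unless $A,A'$ are nested and $B,B'$ are nested. In that case, as $R$ and $R'$ cross, we may assume $A'\subsetneq A$ and $B'\subsetneq B$, and then $c_y$ drops on $(A-A')\times(B-B')$. Both outcomes contradict the choice of $y$.

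Multiplying $w$ and $y$ by a positive integer multiplies $\Phi(y)$ and both sides of the lemma by that integer, and it preserves \eqref{eq:load}. So we may assume that $y$ is integral. Let $\cal F$ consist of $y(R)$ copies of each $R$. It is partially ordered by $\preceq$, with the copies of the same rectangle ordered linearly. For $R=A\times B\in{\cal F}$ put $\sigma(R):=\max\{w(s):s\in A\}$, $\tau(R):=\min\{w(t):t\in B\}$, and
$$\lambda(R):=\max\{\sigma(R_j)+j:\ R=R_1\prec R_2\prec\dots\prec R_j\text{ is a chain in }{\cal F},\ j\geq1\}.$$
We claim that
\begin{equation}
\sigma(R)<\lambda(R)\leq\tau(R). \label{eq:window}
\end{equation}
The one-member chain gives the first inequality. For the second, take a chain attaining $\lambda(R)$, a node $s$ attaining $\sigma(R_j)$ and a node $t$ attaining $\tau(R_1)$. The edge $st$ belongs to every member of the chain, so $1\leq j\leq c_y(st)$. By \eqref{eq:load} we get $j\leq\tau(R)-\sigma(R_j)$, as required.

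Let $X_\lambda:=W_\lambda\cap S$ and $Z_\lambda:=W_\lambda\cap T$. Since $R\prec R'$ implies $\lambda(R)>\lambda(R')$, the members of $\cal F$ with $\lambda(R)=\lambda$ are pairwise incomparable. As they do not cross, they are pairwise disjoint. By \eqref{eq:window} they lie in $(S-X_\lambda)\times Z_\lambda$. Using \eqref{eq:load} once more, we obtain
$$\Phi(y)=\sum_{st\in E^*}u(st)(w(s)-w(t))^+-\wt p({\cal F})\geq\sum_\lambda\bigl[d_{G_0}(X_\lambda,T-Z_\lambda)-\nu((S-X_\lambda)\times Z_\lambda)\bigr]=\sum_\lambda b(W_\lambda),$$
which proves the lemma.
\end{proof}

Apply Lemma \ref{lem:support} to $w=\chi_U+\chi_{U'}$. Its right-hand side is $b(U\cap U')+b(U\cup U')$, and its left-hand side is at most $b(U)+b(U')$ by \eqref{eq:cut}. Hence $b$ is submodular. Moreover, by the lemma and \eqref{eq:levels}, no integer vector $w$ strictly separates a point of ${\bf B}(b)$ from the rational polytope $\partial P$. Therefore $\partial P={\bf B}(b)$.

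\begin{lemma}\label{lem:integer}
Every integer point $z$ of ${\bf B}(b)$ is the signed degree vector of a subgraph of $G_0$ covering $p$.
\end{lemma}

\begin{proof}
Choose $x\in P$ with $\partial x=z$. We use induction on $\wt z(S)=\wt x(E^*)$, for all $p$ and $u$ simultaneously. If this number is $0$, then $x=0$ will do. Otherwise take an edge $e$ with $x(e)>0$, so that $u(e)\geq 1$, and let
$$u':=u-\chi_e,\qquad z':=z-\partial\chi_e,\qquad p'(R):=(p(R)-\chi_R(e))^+.$$
Let $\nu'$ and $b'$ be the functions belonging to $p'$ and $u'$. We have $\nu'(F)\geq\nu(F)-\chi_F(e)$ for all $F$, and $p'(R)\geq p(R)-\chi_R(e)$ with equality when $p'(R)>0$. Together with \eqref{eq:chi}, this shows that \eqref{eq:uncross} holds for $p'$. For $e'\in R$ we also get $u'(e')+\nu'(R-e')\geq u(e')+\nu(R-e')-\chi_R(e)$, so \eqref{eq:ample} holds for $p'$ and $u'$.

It suffices to show that $z'\in{\bf B}(b')$, since then $e$ can be added to the bigraph provided by induction. For $X\subseteq S$, $Z\subseteq T$ and $F:=(S-X)\times Z$, the required inequality is equivalent to
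$$\wt z(X\cup Z)+\chi_F(e)\leq d_{G_0}(X,T-Z)-\nu'(F).$$
If $e\notin F$, it follows from $z\in{\bf B}(b)$. Let $e\in F$. By \eqref{eq:cut}, $\wt z(X\cup Z)\leq d_{G_0}(X,T-Z)-\wt x(F)$. As $z$ is integral, it is enough to prove $\wt x(F)>\nu'(F)$. Take a family $\cal I$ attaining $\nu'(F)$ whose members have positive $p'$-value. If $e$ belongs to a member, then $\wt x(F)\geq\wt p({\cal I})=\nu'(F)+1$. If not, then $\wt x(F)\geq x(e)+\wt p({\cal I})>\nu'(F)$.
\end{proof}

It remains to treat the bounds. Apply Theorem \ref{thm:box} with $l:=f$, $h:=g$ on $S$ and $l:=-g$, $h:=-f$ on $T$, and write $U=X\cup(T-Y)$. The degree bounds can be met if and only if the first two terms of \eqref{eq:mu} are at most $b(U)$ for all $U$. In that case the possible edge-numbers $\wt z(S)$ are the integers from $\max_U[\wt f(X)+\wt f(Y)-b(U)]$ to $\min_U[b(U)+\wt g(S-X)+\wt g(T-Y)]$. This non-empty interval meets $[\alpha,\beta]$ if and only if the last two terms of \eqref{eq:mu} are at most $b(U)$ for all $U$. Altogether we have obtained \eqref{eq:host}.
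\end{proof}

Let us justify the interpretation of ampleness given above. If $G_0$ is ample, then it includes every minimal covering by Claim \ref{claim:cap}. Conversely, suppose that $G_0$ includes every minimal covering of an uncrossable $p$, and let $e\in R$. Setting $p$ to zero on the rectangles not included in $R-e$ keeps it uncrossable. By the remark following Theorem \ref{thm:host}, the new function can be covered by $\nu(R-e)$ edges. After adding $\max p$ copies of $e$ and of each edge outside $R$, we have a covering of $p$. A minimal covering inside it has at most $u(e)+\nu(R-e)$ edges in $R$, and \eqref{eq:ample} follows.

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity. If $G$ is as in (A) and $\Gamma_{H_0}(B)\subseteq X'$, then
$$p_T(B)\leq r_S(\Gamma_{G^+}(B))\leq r_S(X')+|\Gamma_G(B)-X'|\leq r_S(X')+d_G(S-X',B).$$
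So (A) implies (B). For an $(X,Y)$-system, the sets $(S-X_i)\times T_i$ are pairwise disjoint subsets of $(S-X)\times(T-Y)$. Since $\wt x(X\times Y)\leq d_{G_0}(X,Y)$, inequalities \eqref{eq:mux} and \eqref{eq:frac} show that (B) implies (C).

\medskip
Sufficiency. Assume (C). We have $\mu(S,\emptyset)\geq0$ and $\mu(\{s\},T)\geq f(s)$. Applying \eqref{eq:main} to the $(S,\emptyset)$-system consisting of $(S,B)$, and to the empty $(\{s\},T)$-system, we get
\begin{equation}
p_T(B)\leq r_S(S)\quad(B\subseteq T),\qquad f(s)\leq d_{G_0}(s)\quad(s\in S). \label{eq:prelim}
\end{equation}
For rectangles included in $E_0$, define
$$p_1(A\times B):=p_T(B)-r_S(S-A),\qquad p_2(\{s\}\times B):=f(s)-d_{G_0}(s)+|B|=f(s)+d_{H_0}(s)-|T-B|,$$
and let $p_2(A\times B):=0$ when $|A|\geq2$. (A function like $p_2$ is used in \cite{BF1,BF2} on the nodes of $T$ to enforce simplicity. Its task here is to make up for the missing supermodular inequalities.) Let
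$$p(R):=\begin{cases}\max\{0,p_1(R),p_2(R)\}&\text{if $R\subseteq E_0$,}\\ 0&\text{otherwise.}\end{cases}$$
A rectangle $R$ with $p(R)>0$ is of Type I if $p(R)=p_1(R)$, and of Type II otherwise. Adding an element increases $r_S$ by at most one, so for $A\times B\subseteq E_0$ we have
\begin{equation}
p_1(A\times B)\leq|C|+p((A-C)\times B)\quad\text{for every }C\subseteq A. \label{eq:lip}
\end{equation}
In the case $C=A$ this uses \eqref{eq:prelim}, which also gives $p_2(\{s\}\times B)\leq|B|$.

\begin{claim}
$G_0$ is ample for $p$.
\end{claim}

\begin{proof}
Let $st\in R=A\times B$. We may assume $p(R)>0$, and then $u(st)=1$. If $R$ is of Type I, then $p(R)\leq1+p((A-s)\times B)$ by \eqref{eq:lip}. If it is of Type II, then $p(R)\leq1+p(\{s\}\times(B-t))$.
\end{proof}

\begin{claim}
$p$ is uncrossable.
\end{claim}

\begin{proof}
Let $R=A\times B$ and $R'=A'\times B'$ be crossing rectangles of positive value. All rectangles below lie in $R\cup R'\subseteq E_0$. By symmetry there are three cases.

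\medskip\noindent{\bf Case 1} \ Both are of Type II. Then $A=A'=\{s\}$, and
$$p(R)+p(R')=p_2(R\wedge R')+p_2(R\vee R')\leq p(R\wedge R')+p(R\vee R').$$

\noindent{\bf Case 2} \ $R$ is of Type I and $R'$ is of Type II. Then $A'=\{s\}\subseteq A$, and $B\not\subseteq B'$ because $R\not\preceq R'$. Hence $p_2(\{s\}\times(B\cup B'))\geq p(R')+1$. By \eqref{eq:lip}, the disjoint sets $(A-s)\times B$ and $\{s\}\times(B\cup B')$ show that $\nu(R\cup R')\geq p(R)+p(R')$.

\medskip\noindent{\bf Case 3} \ Both are of Type I. Then $p_T(B)$ and $p_T(B')$ are positive. If $B$ and $B'$ satisfy \eqref{eq:super}, then the submodularity of $r_S$ gives $p(R)+p(R')\leq p_1(R\wedge R')+p_1(R\vee R')$, and we are done. Otherwise $B\cup B'$ is heavy. No node $s$ of $C:=A\cap A'$ belongs to $\Gamma_{H_0}(B\cup B')$, and therefore $p_2(\{s\}\times(B\cup B'))\geq2$. The sets
$$(A-C)\times B,\qquad(A'-C)\times B',\qquad\{s\}\times(B\cup B')\quad(s\in C)$$
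are pairwise disjoint. By \eqref{eq:lip}, $\nu(R\cup R')\geq(p(R)-|C|)+(p(R')-|C|)+2|C|=p(R)+p(R')$.
\end{proof}

\begin{claim}
Condition \eqref{eq:host} holds.
\end{claim}

\begin{proof}
Suppose that $X$ and $Y$ violate \eqref{eq:host}, with $X$ maximal. Let $\cal I$ be a family of rectangles of positive value attaining $\nu((S-X)\times(T-Y))$. If all its members $A_i\times T_i$ are of Type I, then the pairs $(S-A_i,T_i)$ form an $(X,Y)$-system violating \eqref{eq:main}. So $\cal I$ has a member $\{s\}\times B$ of Type II.

Remove the edges at $s$ from every member of $\cal I$. Each member other than $\{s\}\times B$ loses at most as much value as it loses edges, by \eqref{eq:lip} and the bound on $p_2$ following it. The edges lost by these members are distinct edges of $G_0$ between $s$ and $T-Y-B$. Thus the total loss of value is at most
$$\bigl[f(s)-d_{G_0}(s)+|B|\bigr]+\bigl[d_{G_0}(s)-d_{G_0}(s,Y)-|B|\bigr]=f(s)-d_{G_0}(s,Y).$$
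By \eqref{eq:mugrow}, adding $s$ to $X$ increases $\mu(X,Y)-d_{G_0}(X,Y)$ by at least this amount. Hence $X+s$ and $Y$ also violate \eqref{eq:host}, a contradiction.
\end{proof}

By Theorem \ref{thm:host}, a subgraph $G$ of $G_0$ covers $p$ and meets the bounds. Then $G^+$ is simple. Let $\emptyset\neq B\subseteq T$ and $A:=S-\Gamma_{G^+}(B)$. If $A=\emptyset$, then $r_S(\Gamma_{G^+}(B))\geq p_T(B)$ by \eqref{eq:prelim}. Otherwise $A\times B$ is a rectangle in $E_0$ containing no edge of $G$, so $0\geq p_1(A\times B)=p_T(B)-r_S(\Gamma_{G^+}(B))$. This proves (A).
\end{proof}

\subsection{Variations}

\subsubsection{Intersecting and crossing supermodular functions}

In cases (a) and (b), general $(X,Y)$-systems can be avoided. The first part of the next theorem settles the problem announced in \cite{BF2}.

\begin{theorem}\label{thm:sub}
In case {\rm(a)}, there is a covering augmentation meeting the bounds if and only if
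\begin{equation}
\mu(X,Y)+\sum_{i=1}^q\bigl[p_T(T_i)-r_S(X\cup\Gamma_{H_0}(T_i))\bigr]\leq d_{G_0}(X,Y) \label{eq:sub}
\end{equation}
for all $X\subseteq S$, $Y\subseteq T$ and all subpartitions $\{T_1,\dots,T_q\}$ of $T-Y$. In case {\rm(b)}, there is one if and only if \eqref{eq:sub} holds and
\begin{equation}
\wt f\Bigl(S-\bigcup_iA_i\Bigr)+\sum_{i=1}^q\bigl[p_T(T_i)-r_S(S-A_i)\bigr]\leq\min\{\beta,\wt g(T)\} \label{eq:co}
\end{equation}
for all families of rectangles $A_i\times T_i\subseteq E_0$ in which $A_1,\dots,A_q$ are pairwise disjoint.
\end{theorem}

\begin{proof}
Both conditions follow from \eqref{eq:main}, the second one by taking $X=S-\bigcup A_i$ and $Y=\emptyset$. Conversely, assume the conditions of the theorem. Applying \eqref{eq:sub} to $X=X'$, $Y=\emptyset$ and $\{B\}$, we get
\begin{equation}
p_T(B)-r_S(X')\leq\wt g(S-X')\quad\text{whenever }\Gamma_{H_0}(B)\subseteq X'\subseteq S. \label{eq:single}
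\end{equation}
Suppose that some $(X,Y)$-system violates \eqref{eq:main}, and take one with $q$ minimum. Then each term $p_T(T_i)-r_S(X_i)$ is positive. In particular $p_T(T_i)>0$, and $X_i\neq S$ by \eqref{eq:single}.

Suppose that $T_i$ and $T_j$ ($i\neq j$) intersect and satisfy \eqref{eq:super}. Then $X_i\cup X_j=S$. As in \cite{BF2}, replace the two pairs by $(X_i\cap X_j,T_i\cap T_j)$. The result is again an $(X,Y)$-system. By \eqref{eq:super} and the submodularity of $r_S$, its sum is smaller by at most $p_T(T_i\cup T_j)-r_S(S)\leq0$, contradicting the minimality of $q$. So no two intersecting sets $T_i,T_j$ satisfy \eqref{eq:super}. On the other hand, two of the sets do intersect, since otherwise the monotonicity of $r_S$ shows that \eqref{eq:sub} is violated. This settles case (a).

In case (b), any two intersecting sets $T_i,T_j$ are incomparable and have union $T$. Every further set $T_h$ meets both of them, for if it missed one, it would be included in the other. Repeating this with the intersecting pair $T_h,T_i$, we see that all the sets pairwise intersect. Hence $Y=\emptyset$, and the sets $A_i:=S-X_i$ are pairwise disjoint subsets of $S-X$. Let $\Sigma$ denote the sum in \eqref{eq:main}. By \eqref{eq:single}, $\Sigma\leq\wt g(S-X)$. Condition \eqref{eq:sub} with $X=S$, $Y=\emptyset$, $q=0$ gives $\alpha\leq\wt g(T)$. So the second and third terms of $\mu(X,\emptyset)$ are at most $-\Sigma$. By \eqref{eq:co}, so are the first and the fourth. Thus \eqref{eq:main} holds, a contradiction.
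\end{proof}

For specified degrees, the condition of B\'erczi and Frank needs no change at all.

\begin{corollary}\label{cor:crossing}
Let $p_T$ be positively crossing supermodular, and suppose that no node $s\in S$ has both $d_{H_0}(s)=0$ and $m(s)=1$. There is a covering augmentation fitting $m$ if and only if \eqref{eq:BF} holds.
\end{corollary}

\begin{proof}
Necessity follows from the implication (A)$\Rightarrow$(C), whose proof used no assumption on $p_T$. For sufficiency, delete from $S$ and from $M_S$ the nodes with $d_{H_0}(s)=m(s)=0$. This preserves \eqref{eq:BF}. If no node remains, then $\gamma=0$, \eqref{eq:BF} gives $p_T\leq0$, and there is nothing to prove. Otherwise we are in case (b) with $f=g=m$ and $\alpha=\beta=\gamma$. Now \eqref{eq:sub} is \eqref{eq:BF}, and \eqref{eq:co} follows from \eqref{eq:single}.
\end{proof}

In case (c) with $k=2$, subpartitions no longer suffice. Let $M_S$ be the free matroid on $S=\{s_1,s_2\}$, and let $T$ consist of two disjoint pairs $Z_1,Z_2$ and two further nodes $t,t'$. Let $H_0$ join $s_i$ to both nodes of $Z_i$. Let $m$ be $1$ on $s_1,s_2,t,t'$ and $0$ elsewhere, and let $p_T$ be $2$ on $Z_1+t$ and $Z_2+t$ and $0$ elsewhere. A solution would need both $s_1t$ and $s_2t$, so there is none. Yet \eqref{eq:BF} holds, because a subpartition contains at most one of the two sets, and either requirement alone can be met.

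\subsubsection{Finding the augmentation}\label{sec:alg}

The equivalence of (A) and (B) reduces the search for $G$ to at most $|E_0|+1$ linear feasibility problems. Moving an edge $st$ from $G_0$ to $H_0$, while lowering $f,g$ at $s,t$ and lowering $\alpha,\beta$ by one, keeps heavy sets heavy. (Lower bounds equal to $0$ are left unchanged, and the move is not allowed if an upper bound would become negative.) So $p_T$ remains admissible. Starting from a solvable instance, scan the edges of $E_0$ once, and make each move that preserves (B). The final instance is solvable, and no solution of it uses a rejected edge. Hence the moved edges form a solution of the original instance.

By \cite{GLS}, (B) can be tested in polynomial time if \eqref{eq:frac} can be separated in polynomial time. Let $M_S$ be given by a rank oracle. For a fixed $B$, separation is a submodular function minimization. This suffices when the positive values of $p_T$ are listed in the input. An evaluation oracle for $p_T$ is enough if $k$ is fixed and \eqref{eq:super} holds for all intersecting pairs whose union misses at least $k$ nodes, regardless of sign. Indeed, there are polynomially many sets $B$ with $|T-B|<k$. For the others, choose $t\in T$ and a $k$-element set $C\subseteq T-t$ in all possible ways. The sets $X'\cup B$ with $t\in B\subseteq T-C$ and $\Gamma_{H_0}(B)\subseteq X'$ form a ring-family, on which the slack in \eqref{eq:frac} is submodular.

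\subsection{The degree threshold is sharp}

A single exceptional node already invalidates Corollary \ref{cor:crossing}. Let $F_0=\emptyset$, let $M_S$ be the free matroid on two nodes of specified degrees $1$ and $2$, and let $T$ consist of three nodes of specified degree $1$. Let $p_T$ be $2$ on the two-element sets and $0$ elsewhere. The sum in \eqref{eq:main} is at most $|S-X|$, and it is positive only if $|Y|\leq1$. From this, \eqref{eq:main} is easily checked. But there is no solution, since the two neighbours of the node of degree $2$ have no other neighbour. The next theorem shows that additional conditions are unlikely to help.

\begin{theorem}\label{thm:npc}
Let $k\geq1$ be fixed, let $F_0=\emptyset$, and let $M_S$ be free. Given a degree-specification $m$ with $m(s)\geq k$ for all $s\in S$, and a positively $k$-crossing supermodular function $p_T\geq0$ described by the list of its positive values, it is {\bf NP}-complete to decide whether there is a covering augmentation fitting $m$.
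\end{theorem}

\begin{proof}
Membership in {\bf NP} is clear. Let first $k=1$. We reduce from the hitting set problem \cite{Karp}: given non-empty subsets $C_1,\dots,C_n$ of a set $U$ and an integer $1\leq\kappa\leq|U|$, is there a $\kappa$-element set $W\subseteq U$ meeting every $C_j$?

Put $a:=2|U|+2$. Let $T$ be the disjoint union of $U$ and $a$-element sets $D_1,\dots,D_{n+1}$. Let $m$ be $1$ on $U$ and $j$ on $D_j$. For each $j\leq n$ choose disjoint two-element sets $P_{vj}\subseteq D_j$ $(v\in C_j)$, and for $v\in C_j$ let
$$L_{vj}:=\{v\}\cup\bigcup\{P_{vi}:i\leq j,\ v\in C_i\}.$$
These sets form a laminar family. Define
$$\eta_0:=|U|-\kappa,\qquad\eta_h:=|C_h|-1\quad(1\leq h\leq n),\qquad\eta_{n+1}:=0,\qquad\theta_h:=a\sum_{j=1}^{n+1}(j-h)^++\eta_h.$$
Let $S$ consist of $\kappa$ {\bf pendant} nodes with $m=1$, and of nodes $s_1,\dots,s_{n+1}$ with
$$m(s_h):=\theta_{h-1}-\theta_h=a(n+2-h)+\eta_{h-1}-\eta_h.$$
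As $0\leq\eta_h\leq|U|$, we have $m(s_1)\geq\dots\geq m(s_{n+1})\geq2$. Also $\sum_{i>h}m(s_i)=\theta_h$, and $\wt m(S)=\kappa+\theta_0=\wt m(T)$. Finally, let
$$p_T(L_{vj}):=j+1,\qquad p_T(T-t):=|S|\quad(t\in T-U),$$
and let $p_T$ be zero elsewhere. Any two intersecting sets of positive value are comparable or have union $T$, so $p_T$ is positively crossing supermodular. The instance has polynomial size.

In a simple bigraph fitting $m$, the requirements on the sets $T-t$ hold if and only if each pendant node has its neighbour in $U$. These neighbours then form a $\kappa$-element set $W$. Fix $W$, and let $m_W:=m-\chi_W$ on $T$. Let $p_W(L_{vj}):=j+1-\chi_W(v)$, and let $p_W$ be zero elsewhere. What remains to be found is a simple bigraph between $\{s_1,\dots,s_{n+1}\}$ and $T$, with degrees $m$ and $m_W$, in which every $Y\subseteq T$ has at least $p_W(Y)$ neighbours.

By laminarity, Theorem \ref{thm:BF} applies to this problem. Among the $h$-element sets $X$, the set $\{s_1,\dots,s_h\}$ gives the strongest inequality \eqref{eq:BF}. So the bigraph exists if and only if $\varphi(h)\leq\theta_h$ for $h=0,\dots,n+1$, where
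$$\varphi(h):=\max\Bigl\{\sum_{t\in Y}(m_W(t)-h)+\sum_{L\in{\cal T}}(p_W(L)-h):\ Y\subseteq T,\ {\cal T}\text{ a subpartition of }T-Y\Bigr\}.$$
Since $\wt{m_W}(L_{vj})\geq2j\geq p_W(L_{vj})$, we have $\varphi(0)=\wt{m_W}(T)=\theta_0$. Clearly $\varphi(n+1)=0=\theta_{n+1}$.

Let $1\leq h\leq n$. A member of $\cal T$ can contribute positively only if it is a set $L_{vj}$ with $j\geq h$. If $j>h$, we may remove it from $\cal T$ and add $P_{vj}$ to $Y$, because $2(j-h)\geq j+1-h$. The set $L_{vh}$ contributes $1-\chi_W(v)$. So the maximum is attained by $Y=\bigcup_{j>h}D_j$ and ${\cal T}=\{L_{vh}:v\in C_h-W\}$, and
$$\varphi(h)=a\sum_{j=1}^{n+1}(j-h)^++|C_h-W|.$$
This is at most $\theta_h$ precisely when $W$ meets $C_h$, which proves the case $k=1$.

For $k\geq2$, add $k-1$ new nodes of specified degree $|S|$ to $T$, raise $m$ by $k-1$ on $S$, and keep the list of positive values of $p_T$. Two intersecting incomparable sets on the list now miss exactly $k-1$ nodes together, so $p_T$ is positively $k$-crossing supermodular. In a simple bigraph the new nodes must be joined to all of $S$, and so the answer does not change.
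\end{proof}

For $k=1$, the only role of the sets $T-t$ was to forbid the edges between the pendant nodes and $T-U$. Hence the problem of Theorem \ref{thm:BF} itself becomes {\bf NP}-complete if the edges of a single rectangle may be forbidden.

\section{Term rank and connectivity under degree-constraints}

We begin with the degree-constrained form of the matroidal term rank augmentation theorem of \cite{BF2}.

\begin{theorem}\label{thm:termrank}
Let $M_S=(S,r_S)$ and $M_T=(T,r_T)$ be matroids of rank $\ell$. There is a bigraph $G$ meeting the bounds such that $G+H_0$ is simple and has a matching between a basis of $M_S$ and a basis of $M_T$ if and only if
\begin{equation}
\mu(X,Y)+\bigl(\ell-r_S(X')-r_T(Y')\bigr)^+\leq d_{G_0}(X,Y) \label{eq:termrank}
\end{equation}
whenever $X\subseteq X'\subseteq S$, $Y\subseteq Y'\subseteq T$, and every edge of $H_0$ has an end-node in $X'\cup Y'$.
\end{theorem}

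\begin{proof}
Let $p_T(B):=\ell-r_T(T-B)$. By Brualdi's theorem \cite{Brualdi70}, in the form given in \cite[Section 3]{BF2}, a bigraph has the required matching if and only if it $M_S$-covers $p_T$. Necessity follows from \eqref{eq:main}, applied to the empty system and, if $Y'\neq T$, to the single pair $(X',T-Y')$.

Conversely, $p_T$ satisfies \eqref{eq:super} for all pairs and $r_S$ is subadditive. So merging two members of a subpartition does not decrease the sum in \eqref{eq:sub}, and it suffices to verify \eqref{eq:sub} for $q\leq1$. For $q=0$, use \eqref{eq:termrank} with $X'=S$ and $Y'=T$. For $q=1$, use it with $X'=X\cup\Gamma_{H_0}(T_1)$ and $Y'=T-T_1$. Theorem \ref{thm:sub} completes the proof.
\end{proof}

The next application needs case (c). Let $k\geq1$ and $|S|=|T|=n\geq k+1$. A bigraph is {\bf $k$-elementary} \cite{FV} if every non-empty $B\subseteq T$ has at least $\min\{n,|B|+k\}$ neighbours. The $1$-elementary bigraphs correspond to fully indecomposable matrices. Their degree sequences are treated in \cite{Brualdi80}, and the minimum number of edges needed to make a bigraph $1$-elementary was determined in \cite{BIKY}.

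In a $k$-elementary bigraph each $s\in S$ has at least $k+1$ neighbours, as otherwise the set of its non-neighbours in $T$ violates the definition. Therefore the assumption on $f$ in the following theorem is no restriction.

\begin{theorem}\label{thm:elementary}
Suppose that $f(s)+d_{H_0}(s)\geq k+1$ for all $s\in S$. There is a bigraph $G$ meeting the bounds such that $G+H_0$ is simple and $k$-elementary if and only if
\begin{equation}
\mu(X,Y)+\sum_{i=1}^q\bigl[k+|T_i|-|X_i|\bigr]\leq d_{G_0}(X,Y) \label{eq:elem}
\end{equation}
for all $X\subseteq S$, $Y\subseteq T$ and all $(X,Y)$-systems in which $X_i\neq S$ for each $i$. Such a $G$ can be found in polynomial time, even if $k$ is part of the input.
\end{theorem}

\begin{proof}
Let $M_S$ be free, and let $p_T(B):=\min\{n,|B|+k\}$ for $B\neq\emptyset$. If two intersecting sets have a union of size at most $n-k$, then \eqref{eq:super} holds with equality. So we are in case (c).

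For a vector $x:E^*\to[0,1]$ that is zero on $F_0$ and meets the bounds, \eqref{eq:frac} is equivalent to
\begin{equation}
\wt x((S-X')\times B)\geq k+|B|-|X'|\quad\text{whenever $\emptyset\neq B\subseteq T$ and $\Gamma_{H_0}(B)\subseteq X'\subsetneq S$.} \label{eq:fracelem}
\end{equation}
Indeed, \eqref{eq:frac} is trivial for $X'=S$, and for $X'\neq S$ the two inequalities coincide unless $j:=|B|+k-n$ is positive. In that case both hold automatically: each $s\in S-X'$ has $\wt x(\{s\}\times B)\geq k+1-|T-B|=j+1$, and $(n-|X'|)(j+1)\geq n-|X'|+j=k+|B|-|X'|$.

Now \eqref{eq:mux} and \eqref{eq:fracelem} give the necessity of \eqref{eq:elem}. Conversely, \eqref{eq:elem} implies \eqref{eq:main}, because $p_T(T_i)\leq k+|T_i|$ and the terms with $X_i=S$ are non-positive. Finally, \eqref{eq:fracelem} can be separated by $n^2$ submodular function minimizations, one for each choice of $s\in S-X'$ and $t\in B$. So the algorithm of Section \ref{sec:alg} is polynomial.
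\end{proof}

We turn to the problem posed in \cite{BF3}, which we solve in augmentation form. Let $D_0$ be a simple digraph on a set $N$ of $n\geq k+1$ nodes. Regard $S$ and $T$ as two copies of $N$, and represent an arc by the edge from its tail in $S$ to its head in $T$. Then $f$ and $g$ bound the out-degrees on $S$ and the in-degrees on $T$, while $\alpha$ and $\beta$ bound the number of arcs. For $X,Y\subseteq N$, let $\overline d_0(X,Y)$ be the number of non-loop arcs with tail in $X$ and head in $Y$ that are missing from $D_0$. Since a $k$-node-connected digraph has all out-degrees at least $k$, we may assume that the lower bound on the new out-degree of each node, added to its out-degree in $D_0$, is at least $k$.

\begin{corollary}\label{cor:conn}
Under this assumption, there is a digraph $D$ meeting the bounds such that $D_0+D$ is simple and $k$-node-connected if and only if
$$\mu(X,Y)+\sum_{i=1}^q\bigl[k-|X_i-T_i|\bigr]\leq\overline d_0(X,Y)$$
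whenever $X,Y\subseteq N$, $\emptyset\neq T_i\subseteq N-Y$, $X\cup T_i\subseteq X_i\subsetneq N$, no arc of $D_0$ goes from $N-X_i$ to $T_i$, and $T_i\cap T_j=\emptyset$ or $X_i\cup X_j=N$ for $i\neq j$. Such a $D$ can be found in polynomial time.
\end{corollary}

\begin{proof}
Let $H_0$ consist of the edges representing $D_0$ and of the $n$ edges joining the two copies of a node. Then $G+H_0$ is simple if and only if $D_0+D$ is, and $\Gamma_{G^+}(B)$ consists of $B$ and the tails of the arcs entering $B$. A digraph on at least $k+1$ nodes fails to be $k$-node-connected exactly if, for some non-empty $B$, this set is not $N$ and has fewer than $|B|+k$ elements. So $D_0+D$ is $k$-node-connected if and only if $G^+$ is $k$-elementary, and Theorem \ref{thm:elementary} applies.
\end{proof}

For $k=1$ and no initial arcs, the families can be eliminated. This extends the theorem of Hong, Liu and Lai \cite{HLL} from degree-specifications to degree-constraints.

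\begin{corollary}
Let $n\geq2$, and let all lower bounds on in-degrees and out-degrees be at least $1$. There is a simple strongly connected digraph on $N$ meeting the bounds if and only if $\mu(X,Y)\leq|X||Y|-|X\cap Y|$ for all $X,Y\subseteq N$, with strict inequality whenever $X$ and $Y$ are disjoint and non-empty.
\end{corollary}

\begin{proof}
Now $\overline d_0(X,Y)=|X||Y|-|X\cap Y|$. Necessity follows from Corollary \ref{cor:conn} with $q=0$, and with $q=1$ and $X_1=T_1=X$.

For sufficiency, we need only consider families in which each term is positive. Then $X\subseteq T_i=X_i\subseteq N-Y$, and the sum is $q$. If $X$ and $Y$ are both non-empty, then $q\leq1$, and $q=1$ forces them to be disjoint, so the inequality of Corollary \ref{cor:conn} holds. Otherwise take a directed Hamiltonian circuit on $N$. It has an arc entering each $T_i$, and these $q$ arcs are distinct. Their tails lie in $N-X$ and their heads in $N-Y$, so $q\leq\min\{n-|X|,n-|Y|\}$. If $X=\emptyset$, then \eqref{eq:mugrow} gives $\mu(\emptyset,Y)+q\leq\mu(\emptyset,N)\leq0$. If $Y=\emptyset$, then similarly $\mu(X,\emptyset)+q\leq\mu(N,\emptyset)\leq0$.
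\end{proof}

\begin{thebibliography}{99}

\bibitem{BF1} K. B\'erczi and A. Frank, Supermodularity in unweighted graph optimization I: Branchings and matchings, Math. Oper. Res. 43 (2018) 726--753. arXiv:1608.05722.

\bibitem{BF2} K. B\'erczi and A. Frank, Supermodularity in unweighted graph optimization II: Matroidal term rank augmentation, Math. Oper. Res. 43 (2018) 754--762. arXiv:1608.05730.

\bibitem{BF3} K. B\'erczi and A. Frank, Supermodularity in unweighted graph optimization III: Highly-connected digraphs, Math. Oper. Res. 43 (2018) 763--780. arXiv:1608.05729.

\bibitem{BIKY} K. B\'erczi, S. Iwata, J. Kato and Y. Yamaguchi, Making bipartite graphs DM-irreducible, SIAM J. Discrete Math. 32 (2018) 560--590.

\bibitem{Brualdi70} R. A. Brualdi, Admissible mappings between dependence spaces, Proc. London Math. Soc. (3) 21 (1970) 296--312.

\bibitem{Brualdi80} R. A. Brualdi, Matrices of zeros and ones with fixed row and column sum vectors, Linear Algebra Appl. 33 (1980) 159--231.

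\bibitem{Frank-book} A. Frank, Connections in Combinatorial Optimization, Oxford University Press, 2011.

\bibitem{FJ} A. Frank and T. Jord\'an, Minimal edge-coverings of pairs of sets, J. Combin. Theory Ser. B 65 (1995) 73--110.

\bibitem{FV} A. Frank and L. A. V\'egh, An algorithm to increase the node-connectivity of a digraph by one, Discrete Optim. 5 (2008) 677--684.

\bibitem{Fujishige} S. Fujishige, Submodular Functions and Optimization, 2nd edition, Elsevier, 2005.

\bibitem{GY} H. Gao and D. Yang, Packing branchings under cardinality constraints on their root sets, arXiv:1908.10795.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, Geometric Algorithms and Combinatorial Optimization, Springer, 1988.

\bibitem{HLL} Y. Hong, Q. Liu and H.-J. Lai, Characterization of digraphic sequences with strongly connected realizations, J. Graph Theory 84 (2017) 191--201.

\bibitem{Karp} R. M. Karp, Reducibility among combinatorial problems, in: Complexity of Computer Computations, Plenum Press, 1972, 85--103.

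\bibitem{Ore} O. Ore, Studies on directed graphs I, Ann. of Math. 63 (1956) 383--406.

\bibitem{Ryser} H. J. Ryser, The term rank of a matrix, Canad. J. Math. 10 (1958) 57--65.

\end{thebibliography}

\end{document}
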